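\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}

\title[Sharp conditions for the control of quadratic equations]{Sharp geometric conditions for the null-controllability of time-dependent and hypoelliptic quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider evolution equations generated by dissipative quadratic operators, either time-dependent and non-selfadjoint with an elliptic real part, or hypoelliptic with real coefficients and a zero singular space. We determine the exact rate at which the holes of a control set may grow at infinity. In the elliptic case every sublinear rate is admissible, which answers a question of Alphonse and Seelmann. In the degenerate case the threshold is a Dini condition whose exponent counts commutators, and beyond it null-controllability can fail in every time. We also characterize small-time null-controllability from arbitrary measurable subsets of the line, and from rotation invariant sets in any dimension. For these sets and the harmonic heat equation, one exponent decides whether the minimal control time is zero, positive or infinite.
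\end{abstract}

\maketitle

\section{Introduction}

\subsection{Null-controllability and the harmonic oscillator}

Lebeau and Robbiano~\cite{LR}, and Fursikov and Imanuvilov~\cite{FI}, proved in the nineties that the heat equation in a smooth bounded domain can be driven to rest, in any time, from any non-empty open subset. On $\rr^n$ the control sets are exactly the thick sets, those which fill a fixed proportion of every ball of some fixed radius~\cite{EV,WWZZ}. The next model is the harmonic heat equation
\begin{equation}\label{harm}
\partial_tu-\Delta u+|x|^2u=\un_\omega f,\qquad x\in\rr^n.
\end{equation}
The potential damps the solution at infinity, so that $\omega$ may become sparse there. It cannot be too sparse: Miller~\cite{Mi2} showed that (\ref{harm}) is never null-controllable from a half-space, see also~\cite{DM}.

Many works have tried to locate the threshold. For quadratic operators with a zero singular space, Beauchard and Pravda-Starov~\cite{BP} obtained null-controllability from well distributed unions of balls, and Beauchard, Jaming and Pravda-Starov~\cite{BJP} from thick sets. Martin and Pravda-Starov~\cite{MP} allowed holes of size $|x|^{1-\eps}$. For (\ref{harm}), Dicke, Seelmann and Veseli\'c~\cite{DSV} allowed in addition a density $e^{-|x|^a}$ with $a<\eps\le1$. Alphonse and Seelmann~\cite{AS} reached holes of size
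$$\frac{|x|}{\log|x|\,(\log\log|x|)^{a}},\qquad a>2,$$
and asked whether every sublinear size is admissible. These sufficient conditions come from spectral inequalities for Hermite functions. To our knowledge, no necessary and sufficient condition was known, even for (\ref{harm}) on the line.

We find here the optimal size of the holes, and we solve the one-dimensional problem for (\ref{harm}). The logarithmic loss turns out to be unnecessary for the harmonic oscillator, but unavoidable for the Kramers-Fokker-Planck operator. The proofs use Gaussian bounds in the complex domain in place of Hermite expansions. The generalized Mehler formula of Pravda-Starov~\cite{PS} provides such bounds for non-selfadjoint operators which are merely continuous in time.

\subsection{Quadratic operators}

Let $(q_t)_{t\ge0}$ be complex quadratic forms on $\rr^{2n}$, continuous in $t$, with $\mathrm{Re}\,q_t\le0$. By~\cite{PS}, their Weyl quantizations generate an evolution system $\U(t,s)$ of contractions on $L^2(\rr^n)$. We study the equation
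\begin{equation}\label{eq}
\partial_tu=q_t^w(x,D_x)u+\un_\omega f,\qquad u(0)=u_0,
\end{equation}
with $\omega\subset\rr^n$ measurable, under one of the following two assumptions.

\medskip
\noindent\textbf{(E)} The form $\mathrm{Re}\,q_t$ is negative definite for every $t\ge0$.

\smallskip
\noindent\textbf{(R)} The operator is autonomous, has real coefficients, and has a zero singular space.
\medskip

\noindent
Assumption (R) means that
$$q^w=\mathrm{div}(A\nabla)+\langle Bx,\nabla\rangle+\tfrac12\mathrm{Tr}\,B-\langle Vx,x\rangle,$$
with real matrices $A\ge0$, $V\ge0$ and $B$, and that the singular space of Hitrik and Pravda-Starov~\cite{HP}, which is here
$$S=\bigcap_{j\ge0}\mathrm{Ker}(VB^j)\times\bigcap_{j\ge0}\mathrm{Ker}\big(A(B^T)^j\big),$$
equals $\{0\}$. We then call \emph{index} of the operator the smallest integer $\kappa\ge0$ with $E_\kappa=\rr^n$, where
$$E_k=\mathrm{Ran}\,A+B\,\mathrm{Ran}\,A+\dots+B^k\,\mathrm{Ran}\,A.$$
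The Kramers-Fokker-Planck operator
$$\Delta_v-\tfrac14|v|^2-v\cdot\nabla_x+\nabla U(x)\cdot\nabla_v,$$
with $U$ a non-degenerate quadratic form, satisfies (R) with $\kappa=1$. Under (E), we set $\kappa=0$ and $B=0$.

\begin{definition}
Equation (\ref{eq}) is null-controllable from $\omega$ in time $T$ if, for every $u_0\in L^2(\rr^n)$, some $f\in L^2((0,T)\times\rr^n)$ gives a mild solution with $u(T)=0$. The infimum of these times is denoted by $T_{\min}(\omega)\in[0,+\infty]$.
\end{definition}

\subsection{Statements of the main results}

We write $\BB(x,r)$ for Euclidean balls. The following notion comes from~\cite{MP}.

\begin{definition}
Let $\rho:[0,+\infty)\to[1,+\infty)$ be concave. A measurable set $\omega$ is $\rho$-thick if, for some $\gamma>0$,
$$\forall x\in\rr^n,\qquad|\omega\cap\BB(x,\rho(|x|))|\ge\gamma\,|\BB(x,\rho(|x|))|.$$
\end{definition}

Our first result settles the range $\rho(r)=r^{1-o(1)}$, which is not covered by~\cite{MP}.

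\begin{theorem}\label{th1} \emph{(Optimal size of the holes).}
Assume \emph{(E)} or \emph{(R)}. Let $\rho$ be concave with $\log\rho(r)/\log r\to1$ as $r\to+\infty$. Then $T_{\min}(\omega)=0$ for every $\rho$-thick set $\omega$ if and only if
\begin{equation}\label{dini}
\begin{cases}
\displaystyle\lim_{r\to+\infty}\frac{\rho(r)}r=0&\text{when }\kappa=0,\\[3mm]
\displaystyle\int_1^{+\infty}\Big(\frac{\rho(r)}r\Big)^{1/\kappa}\frac{dr}r<+\infty&\text{when }\kappa\ge1.
\end{cases}
\end{equation}
If $\kappa\ge1$ and the integral diverges, then $T_{\min}(\omega)=+\infty$ for
\begin{equation}\label{slab}
\omega=\{x\in\rr^n:|\langle x,\nu\rangle|>a\rho(|x|)\},
\end{equation}
where $a>0$ is arbitrary and $\nu$ is any unit vector orthogonal to $E_{\kappa-1}$.
\end{theorem}

Holes of size $|x|/(\log|x|)^s$ are thus admissible exactly when $s>\kappa$. The case $\kappa=0$ answers the question of~\cite{AS}. On the other hand, for large $L$ and any $\eps>0$, the Kramers-Fokker-Planck equation in $\rr^2_{x,v}$ is null-controllable in no time from
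$$\Big\{|x|>\frac{\eps|v|}{\log(L+|v|)}\Big\},$$
although this set has asymptotic density one and controls (\ref{harm}) in every time.

The positive half of Theorem~\ref{th1} also holds for sets of decaying density. Let
\begin{equation}\label{ell}
\ell(x,r)=\log\frac{e\,|\BB(x,r)|}{|\omega\cap\BB(x,r)|},\qquad\rho_\omega(x)=\inf_{r\ge1}r\,\ell(x,r)^{\kappa+1}.
\end{equation}

\begin{theorem}\label{th2} \emph{(Sets of decaying density).}
Assume \emph{(E)} or \emph{(R)}. If $\rho_\omega(x)\le\rho(|x|)$ for a concave function $\rho$ satisfying (\ref{dini}), then $T_{\min}(\omega)=0$.
\end{theorem}

We turn to individual sets. Let $\delta(\omega)\in[0,+\infty]$ be the infimum of the $\eps>0$ such that
\begin{equation}\label{N}
|\omega\cap\BB(x,\eps|x|)|\ge e^{-\eps|x|^2}\qquad\text{for all sufficiently large }|x|.
\end{equation}

\begin{theorem}\label{th3} \emph{(Characterization of the control sets).}
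Assume \emph{(E)} or \emph{(R)}. Let $\omega$ be a measurable subset of $\rr$, or a rotation invariant measurable subset of $\rr^n$, $n\ge2$. Then
$$T_{\min}(\omega)=0\iff\delta(\omega)=0.$$
Under \emph{(E)}, there is $C>1$, independent of $\omega$, such that
$$C^{-1}\delta(\omega)\le T_{\min}(\omega)\le C\delta(\omega)\qquad\text{whenever }\delta(\omega)\le C^{-1}.$$
\end{theorem}

\subsection{The harmonic heat equation}

For a unit vector $\vartheta$, let $\omega_\vartheta=\{r>0:r\vartheta\in\omega\}$, and set
$$\alpha(\omega)=\liminf_{R\to+\infty}\ \inf_{\vartheta}\ \frac1{R^2}\log\int_{\omega_\vartheta\cap[0,R]}e^{r^2}dr\ \in[-\infty,1].$$

\begin{theorem}\label{th4} \emph{(Zero, positive and infinite minimal time).}
For equation (\ref{harm}) and $\omega$ as in Theorem~\ref{th3},
$$T_{\min}(\omega)=0\iff\alpha(\omega)=1,\qquad\quad T_{\min}(\omega)<+\infty\iff\alpha(\omega)>0.$$
\end{theorem}

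For instance, the union of the intervals $\pm[k,k+e^{-k^s}]$, $k\ge1$, controls (\ref{harm}) in every time if $0<s<2$, and in no time if $s\ge2$. The range $s<1$ is due to~\cite{DSV}. The union of the intervals $\pm[2^k,2^k+1]$ has $\alpha=1/4$, hence a positive and finite minimal time.

Two questions remain open. We do not treat all complex operators with a zero singular space, for example $i\Delta-|x|^2$. Nor do we characterize arbitrary control sets in dimension $n\ge2$. There the condition $\delta(\omega)=0$ is still necessary (Proposition~\ref{nec}), but it is not sufficient, even for (\ref{harm}) (Proposition~\ref{example}).

\subsection{Outline of the article}

Section~\ref{gauss} contains the kernel estimates. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{proofs}, and Theorems~\ref{th3} and~\ref{th4} in Section~\ref{radial}. The appendix gathers the classical inequalities that we use.

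\section{Gaussian bounds for the evolution operators}\label{gauss}

We write $\|\cdot\|$ and $\|\cdot\|_\Omega$ for the norms of $L^2(\rr^n)$ and $L^2(\Omega)$. Unless otherwise stated, the positive constants $c,C$ depend only on $n$ and $(q_t)_{0\le t\le1}$.

We first recall the generalized Mehler formula~\cite[Theorem~1.4]{PS}, due to H\"ormander~\cite{Ho} in the autonomous case. Let $\boldsymbol\sigma$ be the symplectic form and $F_t$ the Hamilton map of $q_t$, so that $q_t(X)=\boldsymbol\sigma(X,F_tX)$. Let $\mathcal R=\mathcal R(t,s)$ solve $\partial_t\mathcal R=2iF_t\mathcal R$, $\mathcal R(s,s)=I$. If $0\le s\le t\le1$ and $\tau=t-s$ is small enough, the Weyl symbol of $\U(t,s)$ is
$$\frac{2^n\,e^{g(X)}}{\sqrt{\det(\mathcal R+I)}},\qquad g(X)=-i\boldsymbol\sigma\big(X,(\mathcal R-I)(\mathcal R+I)^{-1}X\big),$$
and $\mathrm{Re}\,g\le0$ on $\rr^{2n}$. Since $\mathcal R=I+2i\int_s^tF_r\,dr+O(\tau^2)$, the symbol equals
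\begin{equation}\label{mehler}
(1+O(\tau))e^{g},\qquad g(X)=\int_s^tq_r(X)\,dr+O(\tau^2|X|^2).
\end{equation}

Under (R) we use the dilations of Lanconelli and Polidoro~\cite{LP}. Let $\pi_k$ be the orthogonal projection onto $E_k\cap E_{k-1}^\perp$, with $E_{-1}=\{0\}$, and set
\begin{equation}\label{dil}
\Delta_\tau=\sum_{k=0}^\kappa\tau^{-k-\frac12}\pi_k,\qquad B_\tau=\tau\Delta_\tau B\Delta_\tau^{-1},\qquad V_\tau=\tau\Delta_\tau^{-1}V\Delta_\tau^{-1}.
\end{equation}
Then $\tau\Delta_\tau A\Delta_\tau=A$ and $V_\tau=O(\tau^2)$. As $BE_k\subset E_{k+1}$, we have $B_\tau=B_0+O(\tau)$ with $B_0=\sum\pi_{k+1}B\pi_k$, and $B_0$ maps $\mathrm{Ran}\,\pi_k$ onto $\mathrm{Ran}\,\pi_{k+1}$. Hence the Kalman condition
\begin{equation}\label{kalman}
\bigcap_{j\ge0}\mathrm{Ker}\big(A(B_\tau^T)^j\big)=\{0\}
\end{equation}
holds for all $0\le\tau\le1$. Under (E), we set $\pi_0=I$.

\begin{lemma}\label{kernel}
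There is $0<\tau_0\le1$ such that, for $0\le s<t\le1$ and $\tau=t-s\le\tau_0$, the kernel $K(x,y)$ of $\U(t,s)$ is entire in $x$ and
\begin{equation}\label{K1}
|K(x+ix',y)|\le Ce^{C|x'|^2/\tau^{2\kappa+1}}\,G_\tau(y-e^{\tau B}x),\qquad x,x',y\in\rr^n.
\end{equation}
Here $G_\tau$ is a centered Gaussian probability density whose covariance lies between $c\tau^{2\kappa+1}$ and $C\tau$. Moreover, for $Z\ge0$,
\begin{equation}\label{K2}
\|\un_{|D_x|\ge Z}\,\U(t,s)w\|\le Ce^{-c\tau^{2\kappa+1}Z^2}\|w\|,
\end{equation}
and there are $C_\tau,c_\tau>0$, with $c_\tau=c\tau$ under \emph{(E)}, such that
\begin{equation}\label{K3}
\|\U(t,s)w\|\le C_\tau\int e^{-c_\tau|y|^2}|w(y)|\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Assume (E). For small $\tau$, (\ref{mehler}) gives $\mathrm{Re}\,g(X+iY)\le-c\tau|X|^2+C\tau|Y|^2$. We have
$$K(z,y)=\frac{1+O(\tau)}{(2\pi)^n}\int e^{i\langle z-y,\xi\rangle+g(\frac{z+y}2,\xi)}d\xi,\qquad z=x+ix'.$$
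Shifting the contour to $\mathrm{Im}\,\xi=(x-y)/(2C\tau)$, we obtain with new constants
\begin{equation}\label{KE}
|K(z,y)|\le\frac C{\tau^{n/2}}\exp\Big(\frac{C|x'|^2}\tau-\frac{c|x-y|^2}\tau-c\tau(|x|^2+|y|^2)\Big).
\end{equation}
This implies (\ref{K1}) and (\ref{K3}).

Assume (R). Let $N_r$ be the Gaussian process $dN_r=BN_r\,dr+\sqrt{2A}\,dW_r$, $N_0=0$, with covariance $Q_r=2\int_0^re^{r'B}Ae^{r'B^T}dr'$. By (\ref{kalman}),
$$\Delta_\tau Q_\tau\Delta_\tau=2\int_0^1e^{rB_\tau}Ae^{rB_\tau^T}dr\ge c,$$
so that $c\tau^{2\kappa+1}\le Q_\tau\le C\tau$. Let $G_\tau$ be the density of $N_\tau$. Write $N_r=L_rQ_\tau^{-1/2}N_\tau+b_r$, where the process $b$ is independent of $N_\tau$ and $L_rL_r^T\le Q_r\le C$. The Feynman-Kac formula reads
$$K(x,y)=e^{\frac\tau2\mathrm{Tr}B}\,G_\tau(y-e^{\tau B}x)\ \mathbb E\exp\Big(-\int_0^\tau\langle V(m_r+b_r),m_r+b_r\rangle\,dr\Big),$$
with $m_r=e^{rB}x+L_rQ_\tau^{-1/2}(y-e^{\tau B}x)$. Thus $K$ is a positive Gaussian function. When $x$ is replaced by $x+ix'$, we have $|\mathrm{Im}\,m_r|^2\le C|x'|^2/\tau^{2\kappa+1}$, and (\ref{K1}) follows because $V\ge0$. Since $S=\{0\}$, the operator $e^{\tau q^w}$ maps $L^2(\rr^n)$ into $\mathscr S(\rr^n)$~\cite[Theorem~1.2.1]{HP}, and is therefore Hilbert-Schmidt. Its Gaussian kernel is then $O(e^{-c_\tau(|x|^2+|y|^2)})$, which gives (\ref{K3}).

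In both cases, (\ref{K1}) and Young's inequality yield
$$\|e^{-\langle x',D_x\rangle}\U(t,s)w\|\le Ce^{C|x'|^2/\tau^{2\kappa+1}}\|w\|.$$
We obtain (\ref{K2}) by taking for $x'$ the $2n$ vectors of length $c\tau^{2\kappa+1}Z$ on the coordinate axes.
\end{proof}

\begin{lemma}\label{local}
Let $v(t)=\U(t,0)v_0$ and $0<s<t\le1$.

\emph{(i)} Let $R\ge1\ge d>0$, and let $\chi\in C_0^\infty(\BB(0,R))$ have first and second derivatives $O(d^{-2})$. Then
$$\|\chi v(t)-\U(t,s)\chi v(s)\|\le CRd^{-2}\|v\|_{L^2([s,t]\times\mathrm{supp}\nabla\chi)}.$$

\emph{(ii)} For every integer $N$ and every $x_0\in\rr^n$,
$$\|v(t)\|_{C^N(\BB(x_0,1))}\le C_N\Big(\frac{1+|x_0|}{t-s}\Big)^{C_N}\sup_{s\le r\le t}\|v(r)\|_{\BB(x_0,4)}.$$
\end{lemma}

\begin{proof}
The function $\chi v$ solves $\partial_tw=q_t^ww+[\chi,q_t^w]v$. The source is of the form $f_0+\mathrm{div}(\pi_0f_1)$, with $|f_0|+|f_1|\le CRd^{-2}|v|\un_{\mathrm{supp}\nabla\chi}$. Since $\mathrm{Re}(q_t^ww,w)\le-c\|\pi_0\nabla w\|^2$, every solution of this equation satisfies
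$$\|w(t)\|^2+\int_s^t\|\pi_0\nabla w\|^2\le C\|w(s)\|^2+C\int_s^t\big(\|f_0\|^2+\|f_1\|^2\big).$$
The solution vanishing at time $s$ gives (i).

For (ii), we may assume $t-s\le c/(1+|x_0|)$, so that the flow of $B$ moves the points of $\BB(x_0,2)$ by at most $1/4$. The same energy inequality bounds $\pi_0\nabla v$ in $L^2([s,t]\times\BB(x_0,3))$. It therefore bounds $[\chi,q_r^w]v$ in $L^2$, for a cutoff $\chi$ supported in $\BB(x_0,3)$ and equal to $1$ on $\BB(x_0,2)$. We apply Duhamel's formula to $\chi v$. By (\ref{K1}) and Cauchy's inequalities, for $x\in\BB(x_0,1)$ the $x$-derivatives of the kernel over a time $\tau\le t-s$ are $O(\tau^{-C_N})$, and they are $O(\tau^{-C_N}e^{-c/\tau})=O(1)$ when $y\notin\BB(x_0,2)$. This proves (ii).
\end{proof}

By the usual duality~\cite[Chapter~2]{Co}, null-controllability in time $T$ is equivalent to the observability inequality
\begin{equation}\label{obs}
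\|v(T)\|\le C_T\,\Ob,\qquad\Ob=\Big(\int_0^T\|v(t)\|_\omega^2\,dt\Big)^{1/2},
\end{equation}
for the solutions of $\partial_tv=(\overline{q_{T-t}})^wv$. This equation is of the same type, with the same index and with $-B$ in place of $B$. The symbols of its evolution operators are conjugates of those in (\ref{mehler}), so the above estimates hold for it uniformly in $T\le1$. When dealing with (\ref{obs}), we keep the notation $\U,K,B$ for the adjoint equation. Null-controllability in one time implies it in all later times.

\section{Proof of the optimal condition on the holes}\label{proofs}

\subsection{A necessary condition}

As in~\cite{Mi1}, we test (\ref{obs}) on Gaussians.

\begin{proposition}\label{nec}
Let $\omega$ be any measurable set. If (\ref{eq}) is null-controllable in a time $T\le\tau_0$, then $\delta(\omega)\le CT$.
\end{proposition}

\begin{proof}
Take $v(0,x)=e^{-|x-x_0|^2/T}$, whose Wigner function is a multiple of $e^{-2|x-x_0|^2/T-T|\xi|^2/2}$. We pair it with the symbol (\ref{mehler}) and set $x=x_0+\sqrt Ty$, $\xi=\eta/\sqrt T$. Up to a non-zero factor independent of $x_0$, the product $(v(T),v(0))$ equals
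$$\int\exp\Big(-2|y|^2-\tfrac12|\eta|^2+T^{-1}g(\sqrt Tx_0+Ty,\eta)\Big)dy\,d\eta.$$
The form $T^{-1}g$ has bounded coefficients and a non-positive real part. With $Y=(y,\eta)$, the exponent is thus $-\langle MY,Y\rangle+\langle b,Y\rangle+O(T|x_0|^2)$, where $M$ is independent of $x_0$, $\mathrm{Re}\,M\ge1/2$, $|b|\le C\sqrt T|x_0|$, and the last term is independent of $Y$. Computing the integral, we get $\|v(T)\|\ge c(T)e^{-CT|x_0|^2}$.

By (\ref{K1}), $|v(t,x)|\le Ce^{-c|x-e^{-tB}x_0|^2/T}$ for $t\le T$. If $\eps=C_1T$ with $C_1$ large, (\ref{obs}) then gives
$$c(T,\omega)\,e^{-2CT|x_0|^2}\le|\omega\cap\BB(x_0,\eps|x_0|)|+e^{-cC_1^2T|x_0|^2}.$$
For $C_1$ large enough, this implies (\ref{N}).
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

We combine analytic propagation of smallness, as in~\cite{AEWZ}, with a weight which is singular at $t=0$, as in~\cite{FI}. Our weight depends on a spatial scale $R_0e^p$, and its time variable spends a time $\tau(p)$ at that scale. The Dini condition expresses that the total time is finite.

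\begin{proposition}\label{weighted}
There are $\Lambda,\eta_0>0$ with the following property. Let $\tau:[0,+\infty)\to(0,+\infty)$ have a $1$-Lipschitz logarithm, set $t(p)=\int_p^\infty\tau$, and assume $t(0)\le T\le\tau_0$. Suppose that, for some $0<\eta\le\eta_0$ and $R_0\ge1$,
\begin{equation}\label{hyp}
\forall x\in\rr^n,\ \forall p\ge0,\qquad\rho_\omega(x)\le\eta\,\tau(p)^\kappa(R_0e^p+|x|).
\end{equation}
Then, after increasing $R_0$, every adjoint solution satisfies
$$M:=\sup_{x\in\rr^n}\int_0^\infty e^{-\phi(p,x)}|v(t(p),x)|\,\tau(p)\,dp\le\Ob,$$
where $\phi(p,x)=\Lambda\eta^2(R_0e^p+|x|)^2/\tau(p)$.
\end{proposition}

\begin{proof}
The Lipschitz condition gives $\tau(p)\le t(p)\le1$. Fix $x$ and choose $r\ge1$ with $r\ell^{\kappa+1}\le2\rho_\omega(x)$, where $\ell=\ell(x,r)$. Let $\theta=c_n/\ell$ be the exponent of Lemma~\ref{small}, and let $h=c_1\theta$, with a small constant $c_1$ fixed below. The time step $\sigma=t(p)-t(p+h)$ lies between $h\tau(p)/2$ and $2h\tau(p)$. Writing $\phi=\phi(p,x)$, we deduce from (\ref{hyp}) that
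\begin{equation}\label{two}
\frac{r^2}{\sigma^{2\kappa+1}}\le\frac{C}{c_1^{2\kappa+1}}\,\frac{\theta\phi}\Lambda,\qquad\theta\phi\ge c\Lambda\eta(R_0+|x|).
\end{equation}
In particular $\phi\ge c/t(p)$. Since $|v(t,x)|\le Ct^{-C}\|v(0)\|$ by (\ref{K1}), $M$ is finite.

For $y\in\rr^n$, set $D=|y-e^{\sigma B}x|$. By (\ref{K1}), the kernel of $\U(t(p),t(p+h))$ satisfies
$$|K(z,y)|\le\exp\Big(\frac{Cr^2}{\sigma^{2\kappa+1}}-\frac{2c_2D^2}\sigma\Big),\qquad z\in\cc^n,\ |z-x|\le4r.$$
Moreover $R_0e^{p+h}+|y|\le e^{Ch}(R_0e^p+|x|)+D$. The inequality $(a+D)^2\le(1+h)a^2+(1+h^{-1})D^2$ then gives
$$\phi(p+h,y)\le e^{Ch}\phi+C\Lambda\eta^2D^2/\sigma.$$
We choose $c_1$ so that $e^{Ch}\le1+\theta/4$, then $\Lambda$ so that $Cr^2/\sigma^{2\kappa+1}\le\theta\phi/4$, and then $\eta_0$ so that $C\Lambda\eta_0^2\le c_2$. It follows that
$$\sup_{|z-x|\le4r}|v(t(p),z)|\le e^{(1+\frac\theta2)\phi}I(p),$$
where
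$$I(p)=\int e^{-c_2(|y|-C|x|)_+^2}\,e^{-\phi(p+h,y)}|v(t(p+h),y)|\,dy.$$
Since $(1-\theta)(1+\theta/2)\le1-\theta/2$, Lemma~\ref{small} and (\ref{two}) yield
\begin{align*}
e^{-\phi}|v(t(p),x)|&\le Ce^{-\theta\phi/2}\|v(t(p))\|_\omega^\theta\,I(p)^{1-\theta}\\
&\le Ce^{-c\Lambda\eta(R_0+|x|)}\big(\|v(t(p))\|_\omega+I(p)\big).
\end{align*}
We integrate against $\tau(p)\,dp$. As $h$ is independent of $p$ and $\tau(p)\le e\,\tau(p+h)$, we get
$$M\le C\sup_x\Big[(1+|x|)^ne^{-c\Lambda\eta(R_0+|x|)}\Big](\Ob+M).$$
Increasing $R_0$ preserves (\ref{hyp}) and makes the factor in front of $\Ob+M$ smaller than $1/2$.
\end{proof}

We now prove Theorem~\ref{th2}. Let $T\le\tau_0$, and fix $\eta\le\eta_0$ with $24\Lambda\eta^2<Tc_{T/2}$, where $c_{T/2}$ is given by (\ref{K3}). Set $\eps(R)=\rho(R)/R$. By concavity, $\rho$ is non-decreasing and $\eps$ is non-increasing. Hence $p\mapsto\log\eps(e^p)$ is $1$-Lipschitz, and $\rho(|x|)\le\eps(R)(R+|x|)$ for all $x$ and $R$. We take
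$$\tau(p)=\frac T4e^{-p}\quad\text{if }\kappa=0,\qquad\tau(p)=\frac T4e^{-p}+\Big(\frac{\eps(R_0e^p)}\eta\Big)^{1/\kappa}\quad\text{if }\kappa\ge1.$$
By (\ref{dini}), we can fix $R_0$ so that (\ref{hyp}) holds and $t(0)\le T/2$. Proposition~\ref{weighted} applies. For $0\le p\le1$ we have $\tau(p)\ge T/12$, so that $\phi(p,y)\le24\Lambda\eta^2|y|^2/T+O(1)$. On the other hand, by (\ref{K3}),
$$\|v(T)\|\le\|v(t(p)+T/2)\|\le C_{T/2}\int e^{-c_{T/2}|y|^2}|v(t(p),y)|\,dy.$$
Integrating over $0\le p\le1$ gives (\ref{obs}). \qed

\subsection{Propagation of Gaussian decay backward in time}

We now assume (R) with $\kappa\ge1$. The heat equation cannot be driven to rest in an uncontrolled half-space~\cite{MZ,ESS}. Over a short time $\tau$, the dilation $\Delta_\tau$ opens the thin complement of (\ref{slab}) into a region which almost contains a half-ball. We prove a quantitative substitute for the half-space result which can be iterated across scales.

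Let $u\in C([-1,+\infty),L^2(\rr^n))$ be a mild solution of
\begin{equation}\label{norm}
\partial_tu=q^wu+f,\qquad\|u(-1)\|+\int_{-1}^\infty\|f(t)\|\,dt\le1.
\end{equation}
In particular $\|u(t)\|\le1$. Fix a unit vector $\ev\in\mathrm{Ran}\,A$. With $X=\Delta_\tau x$, we set
$$\mathcal N_\tau(t;\lambda,\beta)=\log\big\|e^{\lambda\langle X,\ev\rangle-\beta|X|^2}u(t)\big\|.$$

\begin{lemma}\label{step}
There are constants $0<2\beta_1\le\beta\le1$, $0<c_0\le1/8$ and $0<\tau_1\le1$ such that, for every $\mu>0$, the following holds with some $0<\eta<1$ and $C_\mu>0$. Let $t,D\ge0$, $Z>0$ and $0<\tau\le\tau_1$. Assume that
\begin{equation}\label{supp}
f=0\quad\text{at all times on}\quad\{\langle X,\ev\rangle>\eta|X|,\ |X|\le Z/\beta_1\},
\end{equation}
and that
\begin{equation}\label{H}
\mathcal N_\tau(t+\tau;\lambda,\beta_1)\le c_0\lambda^2+D,\qquad0\le\lambda\le Z.
\end{equation}
Then
$$\mathcal N_\tau(t;\lambda,\beta)\le\mu\lambda^2+D+C_\mu,\qquad0\le\lambda\le\eta Z.$$
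\end{lemma}

\begin{proof}
We write the time as $t+\tau s$ and pass unitarily to the variable $X$. Keeping the letters $u$ and $f$, we have $\partial_su=P_\tau u+f$ on $[-1,1]$, with $\|u(s)\|\le1$, $\int\|f\|\,ds\le1$ and
$$P_\tau=\mathrm{div}(A\nabla)+\langle B_\tau X,\nabla\rangle+\tfrac12\mathrm{Tr}\,B_\tau-\langle V_\tau X,X\rangle.$$
By (\ref{supp}),
\begin{equation}\label{onsupp}
\lambda\langle X,\ev\rangle-\beta_1|X|^2\le\frac{\eta^2\lambda^2}{4\beta_1}\qquad\text{wherever }f\ne0,\quad0\le\lambda\le Z.
\end{equation}

\emph{Step 1: Gaussian test functions.} For $\zeta\in\cc^n$, the transposed equation $\partial_s\varphi={}^tP_\tau\varphi$ has the solution
$$\varphi(s,X)=\exp\big(-\langle W_sX,X\rangle+\langle J_s\zeta,X\rangle+\langle\Gamma_s\zeta,\zeta\rangle+k_s\big),$$
where $W_0=\beta I$, $J_0=I$, $\Gamma_0=0$, $k_0=0$ and
\begin{gather*}
W'=-4WAW-B_\tau^TW-WB_\tau+V_\tau,\qquad J'=-(4WA+B_\tau^T)J,\\
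\Gamma'=J^TAJ,\qquad k'=-2\mathrm{Tr}(AW)-\tfrac12\mathrm{Tr}\,B_\tau.
\end{gather*}
All these quantities are real. For $\tau=0$ the equation for $W^{-1}$ is linear, and $W_s^{-1}=\beta^{-1}e^{sB_0}e^{sB_0^T}+O(1)$. Hence, for $\beta$ small and $\tau\le\tau_1(\beta)\le\beta$, the solution exists on $[-1,1]$ and $c\beta\le W_s\le C\beta$. Since $B_0^T\ev=0$, Gronwall's lemma gives $|J_s\ev-\ev|\le C\beta|s|$. As $\langle A\ev,\ev\rangle>0$, it follows that $\langle\Gamma_s\ev,\ev\rangle\le-c|s|$ for $s\le0$. These constants are independent of $\beta$.

Let $\zeta=z\ev+i\xi$ with $\xi\in\rr^n$, $|\arg z|\le\pi/10$ and $\lambda=\mathrm{Re}\,z$. For $s\le0$ we have $\Gamma_s\le0$, so that
$$\mathrm{Re}\langle\Gamma_s\zeta,\zeta\rangle\le\big(\lambda^2-2(\mathrm{Im}\,z)^2\big)\langle\Gamma_s\ev,\ev\rangle+C|\xi|^2\le-\tfrac c2|s|\lambda^2+C|\xi|^2.$$
Also $\lambda\langle J_s\ev-\ev,X\rangle\le\frac c2\beta|X|^2+C\beta|s|\lambda^2$. We can therefore fix $\beta$, $\beta_1$, $c_0$ and $\tau_1$ so that, for these $\zeta$ and for $-1\le s\le0$,
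\begin{equation}\label{test}
|\varphi(s,X)|\le C\exp\big(\lambda\langle X,\ev\rangle-2\beta_1|X|^2-c_0|s|\lambda^2+C|\xi|^2\big).
\end{equation}
From now on, constants may depend on these choices.

If $s>0$ and $\Gamma_s\xi=0$, then $AJ_r\xi=0$ on $[0,s]$. Thus $J_r\xi=e^{-rB_\tau^T}\xi$, and $\xi=0$ by (\ref{kalman}). By compactness,
\begin{equation}\label{gam}
\Gamma_s\ge c(s_0)>0,\qquad0<s_0\le s\le1,\quad0\le\tau\le\tau_1.
\end{equation}

The entire function
$$\mathcal L(\zeta)=\int u(0,X)\,e^{\langle\zeta,X\rangle-\beta|X|^2}dX$$
can be computed from the past or from the future:
\begin{align}
\mathcal L(\zeta)&=\int u(-1)\varphi(1)\,dX+\int_0^1\!\!\int f(-s)\varphi(s)\,dX\,ds\label{past}\\
&=\int u(1)\varphi(-1)\,dX-\int_{-1}^0\!\int f(-s)\varphi(s)\,dX\,ds.\label{future}
\end{align}
By Plancherel's theorem, we have to bound the $L^2(d\xi)$ norm of $\mathcal L(\lambda\ev+i\xi)$. We shall choose successively $s_0$, $K$, $L$ and $\eta$, depending only on $\mu$.

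\emph{Step 2: high frequencies.} Let $\psi=\lambda\langle X,\ev\rangle-\beta|X|^2$. For a solution of $\partial_rw=P_\tau w$ and a concave quadratic weight $\Psi$,
$$\frac12\frac d{dr}\|e^\Psi w\|^2\le\int\big(\partial_r\Psi+\langle A\nabla\Psi,\nabla\Psi\rangle-\langle B_\tau X,\nabla\Psi\rangle\big)e^{2\Psi}|w|^2dX.$$
The right-hand side is non-positive on $[0,s]$ for $\Psi=\psi+C_1(s-r)(\lambda^2+|X|^2)$, if $C_1$ is large and $C_1s\le\beta/2$. Fix $s_0$ with $C_1s_0\le\min(\beta,\mu)/2$. By (\ref{onsupp}), if $\eta^2\le2\beta_1\mu$,
$$\Big\|e^\psi\int_0^{s_0}e^{sP_\tau}f(-s)\,ds\Big\|\le e^{\mu\lambda^2},\qquad0\le\lambda\le Z.$$
This controls the contribution of $0\le s\le s_0$ to (\ref{past}). By (\ref{gam}), the rest of (\ref{past}) is at most $Ce^{C\lambda^2-c(s_0)|\xi|^2}$ at $\zeta=\lambda\ev+i\xi$. Hence there is $K=K(s_0)\ge1$ such that
\begin{equation}\label{high}
\|\mathcal L(\lambda\ev+i\xi)\|_{L^2(|\xi|\ge K\lambda)}\le C(s_0)\,e^{\mu\lambda^2},\qquad0\le\lambda\le Z.
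\end{equation}

\emph{Step 3: low frequencies.} Fix $\xi\in\rr^n$, and consider the subharmonic function $F(z)=\log|\mathcal L(z\ev+i\xi)|$ on the half-disc $\{\mathrm{Re}\,z\ge0,\ |z|\le Z\}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{triv}
F(z)\le C+(\mathrm{Re}\,z)^2/(4\beta).
\end{equation}
When $|\arg z|\le\pi/10$, we insert (\ref{test}) in (\ref{future}) and use (\ref{H}) and (\ref{onsupp}). We find
$$F(z)\le D+C(1+|\xi|^2+\eta^2|z|^2).$$
The two remaining sectors have opening $2\pi/5$, so that $|z|^2$ and $|z|^{9/4}$ are comparable in each of them to positive harmonic functions. We use (\ref{triv}) on the imaginary axis and on the arc $|z|=Z$. The maximum principle gives, on the whole half-disc,
$$F(z)\le D+C\big(1+|\xi|^2+\eta^2|z|^2+Z^{-1/4}|z|^{9/4}\big).$$
Let $L\ge2$, $\eta\le L^{-9}$, $0<\lambda\le\eta Z$ and $|\xi|\le K\lambda$. On the half-disc of radius $L\lambda$, we then have $F\le D+C+CK^2\lambda^2$, while $F\le C$ on its diameter. Its arc has harmonic measure $O(1/L)$ at the point $\lambda$. Therefore
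$$\log|\mathcal L(\lambda\ev+i\xi)|\le D+C+CK^2\lambda^2/L\le D+C+\mu\lambda^2/2$$
if $L$ is large enough. The volume of $\{|\xi|\le K\lambda\}$ is at most $C(K,\mu)e^{\mu\lambda^2}$. Together with (\ref{high}), this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

If $\omega$ is $\rho$-thick, then $\rho_\omega(x)\le C_\gamma\,\rho(|x|)$. Condition (\ref{dini}) is therefore sufficient, by Theorem~\ref{th2}.

Suppose that $\kappa=0$ and that (\ref{dini}) fails, so that $\inf\rho(r)/r>0$. For $b>1$ close to $1$, the union of $\BB(0,1)$ and of the shells $\{b^{2j}\le|x|\le b^{2j+1}\}$, $j\ge0$, is $\rho$-thick. It satisfies $\delta(\omega)>0$, and Proposition~\ref{nec} gives $T_{\min}(\omega)>0$.

Suppose now that $\kappa\ge1$ and that the integral diverges. By concavity, $\rho(|y|)\le C_\rho\,\rho(|x|)$ for $y\in\BB(x,\rho(|x|))$, so the set (\ref{slab}) is $\rho$-thick when $a\le1/(2C_\rho)$. It remains to show that it has $T_{\min}=+\infty$ for every $a>0$.

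Otherwise, let $u(t)$ be the free solution on $[-1,0]$ with $u(-1)=e^{-|x|^2}$. We drive $u(0)$ to zero in some time $T$, and set $u=f=0$ afterwards. After multiplication by a positive constant, (\ref{norm}) holds and $f$ vanishes outside $\omega$. Since the kernel of $e^{q^w}$ is a positive Gaussian,
\begin{equation}\label{lower}
u(0,x)\ge c\,e^{-C|x|^2}.
\end{equation}
We apply Lemma~\ref{step} with
$$\theta=2^{-2\kappa-1}\beta_1/\beta\le\tfrac12,\qquad\mu=\theta c_0,\qquad D=C_\mu,$$
and we set $b=1/(\theta\eta)$ and $\eps(r)=a\rho(r)/r$.

\emph{Choice of the time steps.} The sequence
$$a_j=\min\Big\{\frac1j,\ \big(\eta\,\eps(b^j/\beta_1)\big)^{1/\kappa}\Big\}$$
is non-increasing. Its sum diverges, by the integral test and Cauchy's condensation test. Since $\eps(r)=r^{-o(1)}$, we have $a_j\ge2^{-j/2}$ for large $j$. For large $j$, the numbers $\tau_j=\inf_{i\ge j}2^{i-j}a_i$ therefore satisfy
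$$2^{-j}\le a_{2j}\le\tau_j\le a_j,\qquad\tau_j\le\tau_{j-1}\le2\tau_j.$$
In particular $\tau_j\to0$ and $\sum\tau_j=+\infty$.

Condition (\ref{supp}) holds with $\tau=\tau_j$ and $Z=b^j$. Indeed, in the region considered there we have $|x|\le|X|\le b^j/\beta_1$. Since $\nu\in\mathrm{Ran}\,\pi_\kappa$ and $\ev\in\mathrm{Ran}\,\pi_0$,
$$|\langle x,\nu\rangle|\le\tau^{\kappa+\frac12}|X|\le\eta^{-1}\tau^\kappa\langle x,\ev\rangle\le\eps(b^j/\beta_1)|x|\le a\rho(|x|).$$

\emph{Iteration.} Fix a large integer $m$. Set $t_m=0$ and $t_j=t_{j-1}+\tau_j$ for $j>m$. We claim that, for all $j\ge m$,
\begin{equation}\label{Hj}
\mathcal N_{\tau_j}(t_j;\lambda,\beta_1)\le c_0\lambda^2+D,\qquad0\le\lambda\le b^j.
\end{equation}
This is clear for large $j$, because $t_j\ge T$ and $u(t_j)=0$. Assume it for some $j>m$. Let $0\le\lambda\le b^{j-1}$ and $\lambda'=\lambda(\tau_j/\tau_{j-1})^{1/2}\le\lambda$. We use in turn the bound $|\Delta_{\tau_{j-1}}x|^2\ge2^{-2\kappa-1}|\Delta_{\tau_j}x|^2$, H\"older's inequality with $\|u\|\le1$, and Lemma~\ref{step}, which applies since $\lambda'/\theta\le\eta b^j$:
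\begin{align*}
\mathcal N_{\tau_{j-1}}(t_{j-1};\lambda,\beta_1)&\le\mathcal N_{\tau_j}(t_{j-1};\lambda',\theta\beta)\le\theta\,\mathcal N_{\tau_j}(t_{j-1};\lambda'/\theta,\beta)\\
&\le\mu\lambda^2/\theta+\theta(D+C_\mu)\le c_0\lambda^2+D.
\end{align*}
This proves (\ref{Hj}) by descending induction.

Finally take $j=m$ and $\lambda=b^m$. Restricting the norm to the set $|X-\lambda\ev/(2\beta_1)|\le1$ and using (\ref{lower}), we obtain
$$\frac{\lambda^2}{4\beta_1}-C\tau_m\lambda^2-C\log\frac1{\tau_m}-C\le c_0\lambda^2+D,$$
with $C$ independent of $m$. Here $1/(4\beta_1)\ge1/2$, $c_0\le1/8$ and $2^{-m}\le\tau_m\le1/m$. We reach a contradiction as $m\to+\infty$. \qed

\medskip

The example given after Theorem~\ref{th1} follows from the same argument, which only used that $f$ vanishes on $\{|\langle x,\nu\rangle|\le\eps(|x|)\langle x,\ev\rangle\}$ for a non-increasing function $\eps(r)=r^{-o(1)}$ with divergent integral.

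\section{Control sets on the line and rotation invariant control sets}\label{radial}

Until Section~\ref{last}, $\omega$ is as in Theorem~\ref{th3}. When $n\ge2$, the set $\omega_\vartheta$ and all radii chosen below are independent of $\vartheta$.

\subsection{An estimate on shells}

Given $R_0\ge10$ and $b>1$, we set
$$R_j=R_0b^j,\qquad L_j=R_0+(b-1)R_j,$$
$$\mathcal A_0=\BB(0,R_1),\qquad\mathcal A_j=\{R_j\le|x|<R_{j+1}\}\quad(j\ge1).$$

\begin{proposition}\label{shell}
For every $b_0>1$ there is $\Lambda>0$ with the following property. Let $1<b\le b_0$, $(b-1)R_0\ge10$ and $a>0$. Assume that $|\omega_\vartheta\cap[R_j,R_{j+1}]|\ge e^{-aR_j^2}$ for all $j\ge0$ and all $\vartheta$. Then, for $0<t\le T\le\tau_0$, every adjoint solution satisfies
$$\|v(t)\|_{\mathcal A_j}\le e^{\Lambda\Phi_j(t)}\,\Ob,\qquad\Phi_j(t)=\frac{L_j^2}{t^{2\kappa+1}}+aR_j^2.$$
\end{proposition}

\begin{proof}
Set $k=2^{2\kappa+1}b_0^6$ and fix an integer $N\ge4k+2$. Constants may depend on $b_0$, but not on $\Lambda$. The quantity
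$$M=\sup_{j\ge0,\ 0<t\le T}e^{-\Lambda\Phi_j(t)}\|v(t)\|_{\mathcal A_j}$$
is finite. Fix $j$ and $t$, and write $\Phi=\Phi_j(t)\ge1$. As $R_j\le L_j^2$, any fixed power of $R_j/t$ is at most $e^{C\Phi}$. We also have
\begin{equation}\label{mt}
m:=\sup_{t/2\le s\le t}\ \sum_{|i-j|\le3}\|v(s)\|_{\mathcal A_i}\le7Me^{k\Lambda\Phi}.
\end{equation}

Bisect $[R_i,R_{i+1}]$ repeatedly, keeping each time a half in which $\omega_\vartheta$ has the larger measure. The nested intervals shrink to a point $r_i(\vartheta)$ such that
\begin{equation}\label{dens}
|\omega_\vartheta\cap[r_i-d,r_i+d]|\ge\frac{d\,e^{-aR_i^2}}{2(R_{i+1}-R_i)},\qquad0<d\le1.
\end{equation}
Let $\chi$ be a cutoff, with first and second derivatives $O(d^{-2})$, such that $\chi(r\vartheta)=1$ for $r_{j-2}+d\le r\le r_{j+2}-d$ and $\chi(r\vartheta)=0$ outside $[r_{j-2}-d,r_{j+2}+d]$. When $j\le2$ we omit the inner transition. Then $\chi=1$ on $\mathcal A_j$. Let $\Omega_d$ be the union of the transition layers.

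We apply Lemma~\ref{remez} on each ray, with (\ref{dens}), and bound the $N$-th derivatives by Lemma~\ref{local}(ii). This gives
$$\|v(s)\|_{\Omega_d}\le e^{C\Phi}\big(\|v(s)\|_\omega+d^Nm\big),\qquad3t/4\le s\le t.$$
By Lemma~\ref{local}(i) and (\ref{K2}) on $[3t/4,t]$, it follows that
$$\|\un_{|D_x|\ge Z}\,\chi v(t)\|\le e^{C\Phi}\big(e^{-ct^{2\kappa+1}Z^2}m+d^{-2}\Ob+d^{N-2}m\big).$$
The support of $\chi$ lies in a ball of radius $CL_j$ or in a shell of width $CL_j$. By Lemma~\ref{uncertainty},
$$\|v(t)\|_{\mathcal A_j}\le e^{C\Phi+CL_jZ}\big(e^{-ct^{2\kappa+1}Z^2}m+d^{-2}\Ob+d^{N-2}m\big).$$
We choose $d=e^{-\Lambda\Phi/4}$ and $ct^{2\kappa+1}Z^2=k\Lambda\Phi$, so that $L_jZ\le C\sqrt\Lambda\,\Phi$. With (\ref{mt}), we get for $\Lambda\ge1$
$$e^{-\Lambda\Phi}\|v(t)\|_{\mathcal A_j}\le e^{(C\sqrt\Lambda-\Lambda/2)\Phi}(M+\Ob).$$
For $\Lambda$ large, this gives $M\le\frac12(M+\Ob)$.
\end{proof}

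\subsection{Proof of Theorem~\ref{th3}}

The necessity of $\delta(\omega)=0$ and the lower bound on $T_{\min}$ follow from Proposition~\ref{nec}. Conversely, let $\delta(\omega)<\eps\le1/4$ and $b=(1+\eps)/(1-\eps)\le2$. If $|x|=R/(1-\eps)$, the ball $\BB(x,\eps|x|)$ lies between the spheres of radii $R$ and $bR$. Hence (\ref{N}) gives
\begin{equation}\label{ray}
|\omega_\vartheta\cap[R,bR]|\ge e^{-2\eps R^2}\qquad\text{for large }R.
\end{equation}
Proposition~\ref{shell} applies with $b_0=2$, $a=2\eps$ and $R_0$ large. By (\ref{K3}), for $T\le\tau_0$,
$$\|v(T)\|\le C(T,R_0)\,\Ob\sum_{j\ge0}R_j^{n/2}\exp\Big[\Big(\frac{C\eps^2}{T^{2\kappa+1}}+C\eps-c_{T/2}\Big)R_j^2\Big].$$
The series converges when $\eps$ is small enough in terms of $T$. Under (E), we have $c_{T/2}=cT/2$ and it suffices that $T\ge C\eps$. \qed

\subsection{Proof of Theorem~\ref{th4}}

\emph{Zero minimal time.} If $\delta(\omega)=0$, then (\ref{ray}) gives $\alpha(\omega)\ge(1-2\eps)/b^2$ for all small $\eps$, and so $\alpha(\omega)=1$. Conversely, let $\alpha(\omega)=1$ and $0<\eps<1$. For large $R$, the integral of $e^{r^2}$ over $\omega_\vartheta\cap[0,R]$ exceeds $e^{(1-\eps^2)R^2}$, and $[0,(1-\eps)R]$ contributes less than half of this amount. Thus
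$$|\omega_\vartheta\cap[(1-\eps)R,R]|\ge\tfrac12e^{-\eps^2R^2},$$
which implies $\delta(\omega)\le2\eps$. The first equivalence now follows from Theorem~\ref{th3}.

\emph{Necessity of $\alpha(\omega)>0$.} Suppose that (\ref{obs}) holds for some $T$. For $\lambda>0$ and $a_t=\lambda e^{2(T-t)}\vartheta$, the function
$$v(t,x)=\exp\big(-nt-\tfrac12|x|^2+\langle a_t,x\rangle-\tfrac14|a_t|^2\big)$$
solves the harmonic heat equation, and $\|v(T)\|^2=c(T)e^{\lambda^2/2}$. We have $|v|^2\le e^{|x|^2}$ everywhere. We also have $|v|^2\le e^{-|x|^2/8}$ if $\langle x,\vartheta\rangle\le0$ or if $|x|\ge R:=2\lambda e^{2T}$. Therefore
$$c(T,\omega)\,e^{\lambda^2/2}\le1+R^{n-1}\int_{\omega_\vartheta\cap[0,R]}e^{r^2}dr,$$
and $\alpha(\omega)\ge e^{-4T}/8$.

\emph{Sufficiency of $\alpha(\omega)>0$.} Constants now depend on $\omega$, but not on $T$, which is chosen last. Let $0<4\gamma<\alpha(\omega)$ and $b=\gamma^{-1/2}$. For large $R$, the integral of $e^{r^2}$ over $\omega_\vartheta\cap[0,bR]$ exceeds $e^{4R^2}$, and its integral over $[0,R]$ is at most $Re^{R^2}$. Hence, for $R_0$ large,
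\begin{equation}\label{mass}
\int_{\omega_\vartheta\cap[R_j,R_{j+1}]}e^{(1-2\gamma)r^2}dr\ge1,\qquad j\ge0.
\end{equation}
Proposition~\ref{shell} applies with $a=b^2$ on every time interval of length $\tau_0$. With Lemma~\ref{local}(ii), it gives
\begin{equation}\label{crude}
|v(t,x)|\le C\Ob\,e^{C_1|x|^2},\qquad2\le t\le T.
\end{equation}

We use the maximum principle to bring $C_1$ below $1/2$. Let
$$w(t,x)=\int_t^{t+1}\!\int_{SO(n)}|v(s,Ox)|\,dO\,ds,\qquad2\le t\le T-1.$$
By Kato's inequality, $(\partial_t-\Delta+|x|^2)w\le0$. By (\ref{mass}) and the definition of $\Ob$, there are radii $\varrho_j(\vartheta)\in[R_j,R_{j+1}]$ such that
$$w(t,x)\le C\Ob\,e^{(\frac12-\gamma)|x|^2}\qquad\text{for }x=\varrho_j(\vartheta)\vartheta\text{ and all }t.$$
Between the radii $\varrho_j$ and $\varrho_{j+1}$ we have $R_j\le|x|\le b^2R_j$. There, the function
$$C\Ob\Big(e^{nt+(\frac12-\gamma)|x|^2}+e^{(C_1b^4+2-t)R_j^2}\Big)$$
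is a supersolution. It dominates $w$ on the lateral boundary and, by (\ref{crude}), at $t=2$. At the time $t_1=2+C_1b^4$, we conclude that $w(t_1,x)\le C\Ob\,e^{(\frac12-\gamma)|x|^2}$ on $\rr^n$, the central region being covered by (\ref{crude}). Hence, for some $s\in[t_1,t_1+1]$,
$$\int e^{-(1-\gamma)|y|^2/2}|v(s,y)|\,dy\le C\Ob.$$
The classical Mehler kernel satisfies $\|K_t(\cdot,y)\|=C(t)e^{-\tanh(2t)|y|^2/2}$. If $\tanh(2t_2)=1-\gamma$, we get $\|v(s+t_2)\|\le C\Ob$. This proves (\ref{obs}) with $T=t_1+1+t_2$. \qed

\subsection{Sets without symmetry}\label{last}

The next example shows that the symmetry assumption cannot be removed from Theorem~\ref{th3}, nor the factor $\ell$ from (\ref{ell}).

\begin{proposition}\label{example}
Let $\omega\subset\rr^2$ be the union of the unit discs centered at the points of $2^kk^{-1/3}\mathbb Z^2\cap\{2^k\le|x|<2^{k+1}\}$, $k\ge1$. Then $\delta(\omega)=0$, but $T_{\min}(\omega)=+\infty$ for (\ref{harm}).
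\end{proposition}

\begin{proof}
The first assertion is clear. The eigenvalue $2N+2$ of the harmonic oscillator has multiplicity $N+1$. By (\ref{KE}), its normalized eigenfunctions satisfy
$$|\psi(x+ix')|\le e^{CN+C|x'|^2-c|x|^2}.$$
Because $\psi$ solves a second order elliptic equation in the plane, vanishing to order $k$ at a point imposes at most $2k$ linear conditions.

Fix $L>1$. The annulus $\sqrt N/L\le|x|\le L\sqrt N$ meets $O_L((\log N)^{2/3})$ discs. We can therefore find $\psi$ vanishing to order $\lfloor N/4\rfloor$ at the origin, and to order at least $c_LN(\log N)^{-2/3}$ at the centers of these discs. We apply the Schwarz lemma in complex balls of radius $\sqrt N$. It bounds $|\psi|$ by $e^{CN}L^{-\lfloor N/4\rfloor}$ inside the annulus, and by $e^{CN-\frac12c_LN(\log N)^{1/3}}$ on the discs meeting it. Outside the annulus, the $L^2$ norm of $\psi$ is at most $e^{CN-cL^2N}$. As $L$ is arbitrary, the solutions $e^{-(2N+2)t}\psi$ contradict (\ref{obs}) for every $T$.
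\end{proof}

\section{Appendix: Inequalities of Kovrijkine and Remez}

In this appendix, constants depend only on $n$ and, in the last lemma, on $N$.

Kovrijkine's form of the Logvinenko-Sereda theorem~\cite[Theorem~3]{Ko} states the following. If $\Omega$ fills a proportion at least $\gamma$ of every cube of side $L$ parallel to the axes, and if $\widehat w$ is supported in $[-Z,Z]^n$, then $\|w\|\le(C/\gamma)^{C(1+LZ)}\|w\|_\Omega$.

\begin{lemma}\label{uncertainty}
If $w\in L^2(\rr^n)$ is supported in a ball of radius $L$ or in a spherical shell of width $L$, then $\|w\|\le e^{C(1+LZ)}\|\un_{|D_x|\ge Z}w\|$ for all $Z\ge0$.
\end{lemma}

\begin{proof}
The complement $\Omega$ of the ball or shell fills half of every cube of side $CL$. Apply Kovrijkine's theorem to $\un_{|D_x|<Z}w$, which equals $-\un_{|D_x|\ge Z}w$ on $\Omega$.
\end{proof}

We also use~\cite[Lemma~1]{Ko}. If $\Psi$ is holomorphic in $\{|z|<5\}$, $|\Psi(0)|\ge1$, $M=\max_{|z|\le4}|\Psi|$, and $E\subset[0,1]$ has positive measure, then $\sup_{[0,1]}|\Psi|\le(C/|E|)^{\log_2M}\sup_E|\Psi|$.

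\begin{lemma}\label{small}
There is $0<c_n<1$ such that, for $F$ entire on $\cc^n$, $x\in\rr^n$, $r\ge1$ and $\theta=c_n/\ell(x,r)>0$,
$$|F(x)|\le C\|F\|_\omega^\theta\Big(\sup_{|z-x|\le4r}|F(z)|\Big)^{1-\theta}.$$
\end{lemma}

\begin{proof}
We may assume $F(x)\ne0$. Let $\ell=\ell(x,r)$. By Chebyshev's inequality, $|F|\le Ce^{\ell/2}\|F\|_\omega$ on at least half of $\omega\cap\BB(x,r)$. Using polar coordinates, we find a unit vector $\vartheta$ and a set $E\subset[0,1]$ with $|E|\ge ce^{-\ell}$, such that this bound holds at $x+rs\vartheta$ for $s\in E$. Kovrijkine's lemma for $\Psi(z)=F(x+rz\vartheta)/F(x)$ gives, if $c_n$ is small,
$$|F(x)|\le M^{\frac1\theta-1}\,Ce^{\ell/2}\|F\|_\omega,\qquad M=\sup_{|z-x|\le4r}|F(z)|/|F(x)|.$$
It remains to raise this inequality to the power $\theta$.
\end{proof}

\begin{lemma}\label{remez}
Let $I$ be a bounded interval, $E\subset I$ a set of positive measure, and $w\in H^N(I)$. Then
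$$\|w\|_I\le C\Big(\frac{|I|}{|E|}\Big)^N\big(\|w\|_E+|I|^N\|w^{(N)}\|_I\big).$$
\end{lemma}

\begin{proof}
For a polynomial $P$ of degree less than $N$, the Remez inequality reads $\sup_I|P|\le(4|I|/|E'|)^{N-1}\sup_{E'}|P|$ for $E'\subset I$. Taking for $E'$ the part of $E$ where $|P|^2\le2\|P\|_E^2/|E|$, we get $\|P\|_I\le C(|I|/|E|)^N\|P\|_E$. We apply this to a Taylor polynomial of $w$, for which $\|w-P\|_I\le|I|^N\|w^{(N)}\|_I$.
\end{proof}

\end{document}
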